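\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{L+R Systems and the Chaplygin Ball on a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all integrable cases of a balanced ball rolling without slipping over a fixed sphere. An additional real-analytic first integral exists exactly when the ball is dynamically symmetric, the sphere degenerates to a plane (Chaplygin), or the ball is a shell enclosing a sphere of half its radius (Borisov and Fedorov). In all other cases there is no additional algebraic integral either. The proof treats the angular momentum as a second body coupled to the ball. We also prove that spherical ball bearings with a triaxial shell and a non-isotropic arrangement of the balls are not integrable by integrals polynomial in the momenta.\footnote{AMS Subject Classification 37J60, 37J30, 70E18}
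\end{abstract}

\section{Introduction}

This paper concerns the integrability of the Chaplygin ball on a sphere, and of the related nonholonomic flows on $SO(3)$ whose inertia operator has a left-invariant and a right-invariant part.

Consider a ball of radius $r$ and mass $m$ whose mass center is at its geometric center. Let $I=\diag(I_1,I_2,I_3)$, $I_i>0$, be its inertia operator, and put $D=mr^2$, $J=I+D\,\Id$. The ball rolls by inertia, without slipping, over a fixed sphere of radius $R$. In the body frame, let $\gamma$ be the unit normal at the contact point, $\omega$ the angular velocity, and $M$ the angular momentum about the contact point. Then (see \cite{BF,BFM})
\begin{equation}\label{ball}
\dot M=M\times\omega,\qquad \dot\gamma=\epsilon\,\gamma\times\omega,\qquad M=J\omega-D(\omega,\gamma)\gamma .
\end{equation}
Here $\epsilon=R/(R+r)$ for outer contact. If the ball lies inside the sphere, or is a shell enclosing it, then $\epsilon=R/(R-r)$. The plane corresponds to $\epsilon=1$. Thus every real $\epsilon\ne0$ occurs.

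On the phase space $S^2\times\R^3$ the system has an invariant measure \cite{Ya} and the integrals
$$
H=(M,\omega),\qquad K=(M,M).
$$
We call an integral {\it additional} if it is functionally independent of $H$ and $K$. One additional integral makes (\ref{ball}) integrable by the Euler--Jacobi theorem.

Three cases are known. The case $\epsilon=1$ was solved by Chaplygin \cite{Ch}. The dynamically symmetric ball goes back to Woronetz (see \cite{BM}). In 1995, Borisov and Fedorov \cite{BF} discovered an integral for $\epsilon=-1$; this case is studied further in \cite{BFM,Ts}. The problem is whether there are other integrable ratios of the radii, either for all balls or for special ones. In the formal limit $D=0$ there is an additional integral for every odd integer $\epsilon$ \cite{BT}. For $D>0$ no further case has been found (see \cite{BM,Jo3}), and we know of no earlier proof of nonintegrability.

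A related construction is that of Jovanovi\'c \cite{Jo1}. Symmetric bodies coupled to a rigid body by right-invariant constraints can be eliminated, and each of them leaves a right-invariant term in the inertia operator. The result is an L+R system in the sense of Fedorov \cite{Fe}. For the spherical support, a peripheral ball touching at the point $\gamma_i$ leaves the term $D_i(\Id-\gamma_i\otimes\gamma_i)$. Conversely, such terms can be unfolded into a coupled system on a direct product.

A similar term appears for the momentum itself. On the level $K=1$, $H=h$, the last relation in (\ref{ball}) reads
\begin{equation}\label{two}
\Big(J-\frac1{h_0}\,\gamma\otimes\gamma-\frac1h\,M\otimes M\Big)\omega=0,\qquad h_0=\frac1D .
\end{equation}
This is a degenerate operator of a spherical support with {\it two} peripheral balls, placed at $\gamma$ and at $M$. Exchanging them replaces $\epsilon$ by $1/\epsilon$. A degree count on an elliptic curve shows that an additional integral forces $|\epsilon|\ge1$, and the exchange then gives $|\epsilon|=1$.

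Two other ingredients have older sources. For $\epsilon=1$, the complex level varieties and their completions were studied by Duistermaat \cite{Du}. Restricting a polynomial integral to isotropic momenta is the method of Birkhoff and Kolokol'tsov for geodesic flows on surfaces \cite{Ko}.

\paragraph{Outline and results of the paper.}
Section 2 contains the modified L+R equations, the known integrals, and a continuation lemma. In Section 3 we write (\ref{ball}) as a coupled system on a product of two surfaces and prove that every integral polynomial in $M$ is algebraic. The degree count is carried out in Section 4.

In Section 5 we prove that {\it the three known cases are the only ones with an additional real-analytic integral} (Theorems \ref{main} and \ref{class}). No smallness or genericity assumption is made on $I$, $D$ or $\epsilon$. In the remaining cases we also exclude algebraic integrals, and polynomial integrals defined only over a small domain of $S^2$. Finally, in Section 6 we allow an arbitrary right-invariant term and obtain the nonintegrability of the spherical ball bearings of Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ}.

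\section{Preliminaries}

\paragraph{Modified L+R systems.}
Let $I$ and $\Pi$ be symmetric operators on $\R^3$ such that $\B=I+g^{-1}\Pi g$ is positive definite for all $g\in SO(3)$. The {\it modified L+R system} \cite{Jo2} is
\begin{equation}\label{LR}
\dot M=M\times\omega,\qquad \dot g=\epsilon\,g\hat\omega,\qquad M=\B\omega,
\end{equation}
where $\hat\omega u=\omega\times u$. It preserves $H$ and $K$. For $\Pi=D(\Id-\Gamma\otimes\Gamma)$, $|\Gamma|=1$, the map $\gamma=g^{-1}\Gamma$ reduces it to (\ref{ball}).

By a {\it polynomial integral} we mean an integral which is polynomial in $M$, with $C^\infty$ coefficients defined on some connected open subset of $S^2$ or $SO(3)$. The equations are homogeneous, so the homogeneous components of a polynomial integral are integrals. The scalar and vector products are extended to $\C^3$ bilinearly.

\paragraph{The known integrals.}
Put
\begin{equation}\label{lm}
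\lambda=(M,\gamma),\qquad \mu=(BM,\gamma),\qquad B=(\tr J)\,\Id-2J .
\end{equation}
The function $\lambda$ is an additional integral of (\ref{ball}) for $\epsilon=1$, and $\mu$ is one for $\epsilon=-1$ \cite{Ch,BF}. If $I_1=I_2$, then
$$
\dot M_3=-\epsilon^{-1}D(\omega,\gamma)\dot\gamma_3,\qquad
\dot\lambda=(1-\epsilon^{-1})(J_3-J_1)\omega_3\dot\gamma_3 .
$$
The pair $(M_3,\lambda)$ is obtained from $(\omega_3,(\omega,\gamma))$ by a linear map depending only on $\gamma_3$, with determinant $J_3I_1+D(J_3-J_1)\gamma_3^2>0$. We therefore have a linear differential system in $\gamma_3$, analytic on $[-1,1]$. Its fundamental matrix gives two independent analytic integrals, linear in $M$. Since $K$ is not a function of them, at least one is additional.

\paragraph{Continuation of polynomial integrals.}
The next lemma is the classical prolongation of the Killing equation, in a form that can also be used at infinity.

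Let $\xi_1,\dots,\xi_p$ be holomorphic vector fields on a complex manifold $U$, whose commutators are linear combinations of the $\xi_i$ with holomorphic coefficients. On $U\times\C^3$ consider a holomorphic vector field
\begin{equation}\label{spray}
X=\sum_{i=1}^p\ell_i\,\xi_i+\sum_{j=1}^3q_j\frac{\partial}{\partial y_j}.
\end{equation}
Here the $q_j$ are quadratic forms in $y\in\C^3$, and the $\ell_i$ are linear forms in $y$ which are independent at every point of $U$. For a form $F$ of degree $n$ in $y$, let $\mathbf F$ be the vector of all derivatives $\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_p^{\alpha_p}$, $|\alpha|\le n$, of its coefficients.

\begin{lem}\label{prol}
Every point of $U$ has a neighborhood with holomorphic matrices $\Theta_i$ such that each solution of $XF=0$ of degree $n$, defined over any open part of this neighborhood, satisfies $\xi_i\mathbf F=\Theta_i\mathbf F$.
\end{lem}

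\noindent{\it Proof.} Change the fibre coordinates so that $\ell_i=y_i$. Apply $\xi^\beta$, $|\beta|=n$, to $XF=0$ and reorder the derivatives. This expresses $\sum_iy_i\,\xi^{\beta+e_i}F$ linearly through $\mathbf F$, with holomorphic coefficients. It remains to show that the constant linear map
$$
(G_\alpha)_{|\alpha|=n+1}\longmapsto\Big(\sum_iy_iG_{\beta+e_i}\Big)_{|\beta|=n},
$$
where the $G_\alpha$ are forms of degree $n$ in $y$, is injective.

On $G=\sum G_\alpha\eta^\alpha/\alpha!$ this map is $T=\sum_{i\le p} y_i\partial_{\eta_i}$. For the Hermitian product in which differentiation is adjoint to multiplication, $T^*=\sum_{i\le p}\eta_i\partial_{y_i}$. The operator
$$
T^*T-TT^*=\sum_{i\le p}(\eta_i\partial_{\eta_i}-y_i\partial_{y_i})
$$
is at least $1$ on polynomials of degree $n+1$ in $\eta$ and $n$ in $y$. Hence $\|TG\|\ge\|G\|$. \hfill$\Box$

\medskip

Suppose that the $\xi_i$ form a frame, so that $X$ maps every fibre {\it onto} the tangent space of $U$. We may then take coordinate fields for the $\xi_i$. On a coordinate ball where the $\Theta_i$ are defined, integrate the linear system along the segments issuing from a point near which $F$ is given. We obtain a holomorphic extension of $F$, and it satisfies $XF=0$ by the identity theorem. The balls do not depend on $F$.

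Thus {\it germs of integrals of degree $n$ form a finite-dimensional space and continue along every path in $U$}. By the same argument, a smooth polynomial integral of a real-analytic system of this type is analytic and extends to a complex neighborhood.

\section{The Ball as a Coupled System}

In Sections 3 and 4 the moments $I_1,I_2,I_3$ are distinct. Let $A=J^{-1}$. On $\C^4$ introduce vectors $x=(\gamma,\rho)$, $y=(M,v)$ and the forms
$$
\langle x,y\rangle=(A\gamma,M)+\rho v,\qquad Q_1(x)=(\gamma,\gamma),\qquad Q_2(x)=\langle x,x\rangle .
$$
For a real state of the ball set
$$
\rho=\sqrt{h_0-(A\gamma,\gamma)}>0,\qquad v=-(AM,\gamma)/\rho .
$$
Solving (\ref{ball}) for $\omega$, we find
\begin{equation}\label{omega}
\omega=AM+\frac{(AM,\gamma)}{h_0-(A\gamma,\gamma)}A\gamma,\qquad
\Omega:=\rho\,\omega=A(\rho M-v\gamma).
\end{equation}
Consequently
$$
Q_1(x)=1,\quad Q_2(x)=h_0,\quad \langle x,y\rangle=0,\quad Q_1(y)=K,\quad Q_2(y)=H .
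$$
In the time $d\tau=dt/\rho$, the system (\ref{ball}) is given by the polynomial vector field $X_\epsilon=\epsilon V+W$, where
\begin{equation}\label{VW}
\begin{array}{ll}
Vx=\big(\gamma\times\Omega,\,-(A\gamma,\gamma\times AM)\big),\quad & Vy=0,\\[2pt]
Wy=\big(M\times\Omega,\,(AM,M\times A\gamma)\big), & Wx=0,
\end{array}
\end{equation}
and $\Omega=A(\rho M-v\gamma)$. We consider these fields on all of $\C^4\times\C^4$.

\begin{prop}\label{dual}
The fields $V$ and $W$ preserve $Q_i(x)$, $Q_i(y)$ and $\langle x,y\rangle$. The exchange $x\leftrightarrow y$ takes $X_\epsilon$ to $-\epsilon X_{1/\epsilon}$.
\end{prop}

\noindent{\it Proof.} We have $(\gamma,\gamma\times\Omega)=0$ and
$$
(A\gamma,\gamma\times\Omega)=\rho\,(A\gamma,\gamma\times AM),\qquad
(AM,\gamma\times\Omega)=v\,(A\gamma,\gamma\times AM).
$$
This proves the first claim for $V$. The exchange reverses the sign of $\Omega$, so it takes $V$ to $-W$ and $W$ to $-V$. \hfill$\Box$

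\medskip

Call $h\in\C$ {\it admissible} if $h\notin\{0,A_1,A_2,A_3\}$. The physical value $h_0=1/D>\max A_i$ is admissible. Put
$$
S_h=\{Q_1=1,\ Q_2=h\}\subset\C^4,\qquad C=\{Q_1=Q_2=0\}\subset\C^4 .
$$
The projective closure $\bar S_h\subset\PP^4$ is an intersection of two diagonal quadrics. The ratios of their coefficients are $A_1,A_2,A_3,\infty,h$, so $\bar S_h$ is a smooth irreducible surface for admissible $h$. In the same way, its curve at infinity $E=\PP C$ is a smooth elliptic curve of degree four. The complex phase space is the rank three vector bundle
$$
\E=\{(x,y)\in S_{h_0}\times\C^4\ \vert\ \langle x,y\rangle=0\}\longrightarrow S_{h_0}.
$$

\begin{lem}\label{geom}
Let $h_0$ be any admissible number.
\begin{description}
\item{(i)} The surface $S_{h_0}$ is simply connected.
\item{(ii)} For every $3$-dimensional subspace $L\subset\C^4$, the equation $Q_2=h_0Q_1$ defines a reduced conic in $\PP L$ with no component in $\{Q_1=0\}$. In particular, $S_{h_0}\cap L$ is a curve which spans $L$.
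\item{(iii)} For every $x\in S_{h_0}$, the map $y\mapsto Vx$ sends $\E_x$ onto $T_xS_{h_0}$.
\end{description}
\end{lem}

\noindent{\it Proof.} (i) The surface $\bar S_{h_0}$ is smooth and transversal to the hyperplane at infinity. By homogeneity, $S_{h_0}$ is diffeomorphic to the Milnor fibre of the cone $C$. By Hamm's theorem \cite{Ha}, the Milnor fibre of a two-dimensional isolated complete intersection singularity is homotopy equivalent to a bouquet of $2$-spheres.

(ii) The form $Q_2-h_0Q_1$ is nondegenerate, so its rank on $L$ is at least two. A component of the conic lying in $\{Q_1=0\}$ would be a line or a conic contained in $E$, which is impossible.

(iii) Let $\rho\ne0$. If $\Omega=0$, then $y$ is proportional to $x$, and $\langle x,x\rangle\neq 0$ gives $y=0$. So $\Omega$ runs over $\C^3$ and $\gamma\times\Omega$ runs over a plane.

Let $\rho=0$. Then $\gamma$ is not an eigenvector of $A$, and $\gamma\times A\gamma$ is a nonzero vector of the nondegenerate plane $\gamma^\perp$. Now $Vx=(-v\,\gamma\times A\gamma,\ (AM,\gamma\times A\gamma))$, where $v\in\C$ and $AM\in\gamma^\perp$ are arbitrary. The rank is again two. \hfill$\Box$

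\begin{prop}\label{alg}
Every polynomial integral of (\ref{ball}) is the restriction of a polynomial $F(x,y)$ such that $X_\epsilon F=0$ on $\E$.
\end{prop}

\noindent{\it Proof.} We may assume that the integral is homogeneous of degree $n$. By Section 2 and Lemma \ref{geom} (i), (iii), it extends to a single-valued holomorphic section $F$ of $\mathrm{Sym}^n\E^*$ over $S_{h_0}$. The equation $\langle x,y\rangle=0$ extends $\E$ to a vector bundle over $\bar S_{h_0}$. We show that $F$ has at most a pole along $E$.

Near a point of $E$ with $\gamma_2\gamma_3\rho\ne0$, use the coordinates $s=1/\gamma_3$, $z=\gamma_1/\gamma_3$ on $\bar S_{h_0}$, and the fibre coordinates $M$. Write $u=s\gamma=(z,u_2,1)$, so that $(u,u)=s^2$. By (\ref{omega}),
$$
\omega=AM+\frac{(AM,u)}{h_0s^2-(Au,u)}Au
$$
is holomorphic at $s=0$. The equations (\ref{ball}) give $\dot s=\epsilon s\ell_1$ and
$$
\dot z=\epsilon\big(u\times(u\times\omega)\big)_2=\epsilon\big(u_2(u,\omega)-s^2\omega_2\big)=\epsilon s^2\ell_2,
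$$
where
$$
\ell_1=-(u\times\omega)_3,\qquad \ell_2=\frac{h_0u_2(AM,u)}{h_0s^2-(Au,u)}-\omega_2 .
$$
These forms are independent at $s=0$. Indeed, $M=u$ gives $\omega=0$, $\ell_1=0$ and $\ell_2=-h_0u_2\ne0$. On the other hand, take $M=Jw$ with $w\in u^\perp$ not proportional to $u$. Then $\omega=w$ and $u\times w$ is a nonzero multiple of $u$, so $\ell_1\ne0$.

Apply Lemma \ref{prol} with $\xi_1=s\partial_s$ and $\xi_2=s^2\partial_z$, for which $[\xi_1,\xi_2]=2\xi_2$. We get $s\partial_s\mathbf F=\Theta_1\mathbf F$ with bounded $\Theta_1$. Hence $\mathbf F$ grows at most as a power of $1/|s|$.

So $F$ has a pole of finite order along $E$ outside a finite set, and by Hartogs' theorem along all of $E$. A meromorphic section of an algebraic bundle on a projective surface is rational. Thus $F$ is a regular function on the affine variety $\E$. \hfill$\Box$

\section{Isotropic Momenta}

In this section $h_0$ is any admissible number. Consider the invariant variety
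$$
Z=\{(x,y)\in S_{h_0}\times C\ \vert\ \langle x,y\rangle=0\},
$$
and let $Z_y\subset S_{h_0}$ be its fibre over $y\in C\setminus\{0\}$. Put
$$
\phi(y)=h_0v^2\det J-(JM,M).
$$
On $C$ we have $\phi=-((J+h_0\adj J)M,M)$. The diagonal entries of this operator have differences $(J_i-J_j)(1-h_0J_k)\ne0$, so $\phi\not\equiv0$ on $C$. We call $y\in C$ {\it generic} if $v\phi(y)\ne0$. Let $\lambda,\mu$ be the functions (\ref{lm}).

\begin{lem}\label{fibres}
\begin{description}
\item{(i)} On $Z$ we have $\lambda\mu=\phi(y)$.
\item{(ii)} For generic $y$, the curve $Z_y$ is a smooth conic with finitely many points removed, and $\lambda$ has a simple pole at one of these points.
\item{(iii)} For every $y\in C\setminus\{0\}$, neither $\lambda$ nor $\mu$ vanishes identically on $Z_y$.
\item{(iv)} The generic fibres are dense in $Z$, and the five defining equations of $Z$ generate its ideal.
\end{description}
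\end{lem}

\noindent{\it Proof.} (i) Let $(\gamma,\gamma)=1$ and $(M,M)=0$. Computing $(J(M\times\gamma),M\times\gamma)$ in two ways, we obtain
$$
-\lambda\mu-(JM,M)=\det J\,\big[(AM,M)(A\gamma,\gamma)-(AM,\gamma)^2\big].
$$
If also $(AM,M)=-v^2$ and $(AM,\gamma)=-\rho v$, this becomes
\begin{equation}\label{id}
\lambda\mu+(JM,M)=v^2\det J\cdot Q_2(x).
\end{equation}

(ii) Eliminate $\rho=-(AM,\gamma)/v$. By (\ref{id}), the curve $Z_y$ is given by $(\gamma,\gamma)=1$, $\lambda\mu=\phi$. In particular, $\lambda\ne0$ on it. Choose a base $M,e,e_*$ with $(e,e)=(M,e_*)=1$ and all other products zero. Write
$$
\gamma=\beta M+\nu e+\lambda e_*,\qquad BM=b_1M+b_2e+b_3e_* .
$$
Then $\beta=(1-\nu^2)/(2\lambda)$ and $b_3=-2(JM,M)$. The remaining equation is
\begin{equation}\label{conic}
b_1\lambda^2+b_2\lambda\nu-\tfrac12b_3\nu^2=h_0v^2\det J\ne0 .
\end{equation}
By the Cayley--Hamilton identity, $B^2-4\adj J$ is scalar. So the discriminant of the left side is
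$$
b_2^2+2b_1b_3=(BM,BM)=-4v^2\det J\ne0 .
$$
Hence (\ref{conic}) is a smooth conic with two distinct points at infinity, and $\lambda$ has a simple pole at one of them at least.

(iii) By Lemma \ref{geom} (ii), a linear function of $x$ vanishing on $Z_y$ is a multiple of $\langle x,y\rangle$. Neither $\lambda$ nor $\mu$ is the zero function of $x$, because $M\ne0$ and $\ker B$ contains no nonzero isotropic vector. They do not involve $\rho$, so we would have $v=0$. The equations $(M,M)=(AM,M)=0$ then force all $M_i\ne0$. Therefore $J$, respectively $JB$, would be scalar. This is impossible, since the $J_i$ are distinct and $JB$ is a polynomial of degree two in $J$.

(iv) Every component of $Z\subset\C^8$ has dimension at least three. The part $y=0$ has dimension two, and all the $Z_y$ are curves. So $Z$ is a complete intersection, and each of its components dominates $C$. The elimination in (ii) shows that the five differentials are independent along generic fibres. A generically reduced complete intersection is reduced. \hfill$\Box$

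\begin{prop}\label{key}
Let $f(x,y)$ be a polynomial, homogeneous of degree $n>0$ in $y$, such that $X_\epsilon f=0$ on $Z$. If $f$ does not vanish identically on $Z$, then $|\epsilon|\ge1$.
\end{prop}

\noindent{\it Proof.} Let $y$ be generic. On $Z_y$ we have $(M,\Omega)=(M,M)=0$, so $M\times\Omega=\chi M$ for some function $\chi$. Since $v^2=-(AM,M)\ne0$, it follows that
$$
Wy=\chi y,\qquad V\lambda=(M,\gamma\times\Omega)=-\chi\lambda .
$$
The field $V$ is tangent to $Z_y$ and has no zeros there. Indeed, $\gamma\times\Omega=0$, together with $(M,\Omega)=0$ and $\lambda\ne0$, gives $\Omega=0$. Then $v\gamma=\rho M$ is isotropic, which is false.

The equation $X_\epsilon f=0$ reads $\epsilon Vf+n\chi f=0$. Therefore
$$
\epsilon\lambda\,df=nf\,d\lambda\qquad\mbox{on } Z_y .
$$
Take a generic fibre on which $f\not\equiv0$, and compare the residues of $df/f$ and $d\lambda/\lambda$ at a simple pole of $\lambda$. We find that $k=n/\epsilon$ is an integer. Since generic fibres are connected, both functions
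$$
\psi_-=f\lambda^{-k},\qquad \psi_+=f\mu^{k}=\psi_-\phi^k
$$
depend on $y$ only. They are nonzero rational functions on $C$, homogeneous of degrees $n-k$ and $n+k$. In other words, they are rational sections of $\mathcal O_E(n-k)$ and $\mathcal O_E(n+k)$.

These sections have no poles. Given $y_0\in C\setminus\{0\}$, choose by Lemma \ref{fibres} (iii) a point of $Z_{y_0}$ with $\lambda\ne0$. By (iv) it is a limit of points of generic fibres, along which $\psi_-$ stays bounded. So $\psi_-$ has no pole at $[y_0]\in E$. A point with $\mu\ne0$ gives the same conclusion for $\psi_+$.

A line bundle of negative degree has no nonzero holomorphic section. Hence $|k|\le n$. \hfill$\Box$

\medskip

The two extreme cases $k=n$ and $k=-n$ are realized by $f=\lambda$ and $f=\mu$, that is, by the integrals of Chaplygin and of Borisov and Fedorov.

\begin{thm}\label{level}
Let $h_0,h$ be admissible and let $\epsilon\ne0,\pm1$ be real. A polynomial $F(x,y)$ which satisfies $X_\epsilon F=0$ on
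$$
Y_{h_0,h}=\{(x,y)\in S_{h_0}\times S_h\ \vert\ \langle x,y\rangle=0\}
$$
is constant on $Y_{h_0,h}$.
\end{thm}

\noindent{\it Proof.} By Proposition \ref{dual}, the statement is unchanged under $(h_0,h,\epsilon)\mapsto(h,h_0,1/\epsilon)$. So we may assume $|\epsilon|<1$. Among the polynomials with the given restriction to $Y=Y_{h_0,h}$, choose $F$ of the least degree $n$ in $y$. Let $f$ be its component of degree $n$.

The hypersurface $\langle x,y\rangle=0$ in $S_{h_0}\times\bar S_h$ has pure dimension three. Its part at infinity is the projectivization of $Z$, which has dimension two and therefore lies in the closure of $Y$. It follows that the leading part $X_\epsilon f$ of $X_\epsilon F$ vanishes on $Z$.

Suppose $n>0$. By Proposition \ref{key}, $f$ vanishes on $Z$. By Lemma \ref{fibres} (iv),
$$
f=f_1Q_1(y)+f_2Q_2(y)\qquad\mbox{on }\E,
$$
with $f_1,f_2$ of degree $n-2$ in $y$ (zero if $n=1$). On $Y$ we can thus replace $f$ by $f_1+hf_2$, contrary to the choice of $n$.

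Hence $F=F(x)$. The function $VF$ is linear in $y$ and vanishes on $Y$, so it vanishes on $\E$ by Lemma \ref{geom} (ii). By Lemma \ref{geom} (iii), $F$ is constant on $S_{h_0}$. \hfill$\Box$

\section{Chaplygin Ball on a Sphere}

We return to the physical value $h_0=1/D$.

\begin{thm}\label{main}
Let $I_1,I_2,I_3$ be distinct, $D>0$ and $\epsilon\ne0,\pm1$. The following holds for the system (\ref{ball}).
\begin{description}
\item{(i)} Every polynomial integral, over any connected open subset of $S^2$, is a polynomial in $H$ and $K$ with constant coefficients.
\item{(ii)} There is no additional real-analytic integral on $S^2\times\R^3$, nor on any connected open subset of it that meets $\{M=0\}$.
\item{(iii)} There is no additional integral which is an algebraic function of $(\gamma,M)$.
\end{description}
\end{thm}

\noindent{\it Proof.} (i) Let $F$ be homogeneous of degree $n$. By Proposition \ref{alg} and Theorem \ref{level}, its extension to $\E$ takes a constant value $c(h)$ on each $Y_{h_0,h}$ with admissible $h$. These sets are invariant under $y\mapsto-y$, so $F=0$ if $n$ is odd.

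Let $n=2p$. Choose $p+1$ distinct admissible values $h_j$ and a binary form $P$ of degree $p$ with $P(h_j,1)=c(h_j)$. In each plane $\PP\E_x$, the form $F-P(H,K)$ vanishes on the conics $H=h_jK$. By Lemma \ref{geom} (ii), they are reduced and have no common components. Their union has degree $2p+2>n$, so $F=P(H,K)$.

(ii) Expand the integral in powers of $M$ near a point with $M=0$. By (i), every term is a polynomial in $H$ and $K$. So $dF\wedge dH\wedge dK$ vanishes near this point, and hence on the whole domain.

(iii) The coefficients of the monic minimal polynomial of an algebraic integral are rational integrals. It is therefore enough to consider a nonconstant rational integral $\Psi$ on $\E$. Let $\Delta$ be an irreducible component of a level hypersurface of $\Psi$. The field $X_\epsilon$ is tangent to $\Delta$.

Let $G=\{\pm1\}^4$ act on $x$ and $y$ simultaneously, by changing the signs of the coordinates. By (\ref{VW}),
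$$
\sigma_*X_\epsilon=(\det\sigma)X_\epsilon,\qquad \sigma\in G .
$$
We have $\mathrm{Pic}\,\E=\mathrm{Pic}\,S_{h_0}$, and the sum of the $G$-translates of a divisor class is pulled back from $S_{h_0}/G$. In the coordinates $x_i^2$ this quotient is an affine plane. Hence $\sum_\sigma\sigma\Delta$ is the divisor of a regular function on $\E$. Let $P$ be the product of the $G$-translates of that function. The field $X_\epsilon$ is tangent to all components of $\{P=0\}$, so
$$
X_\epsilon P=\theta P,\qquad \theta\in\C[\E],\qquad \theta\circ\sigma=(\det\sigma)\,\theta .
$$

The leading forms of the equations of $\E$ are $Q_1(x)$, $Q_2(x)$ and $\langle x,y\rangle$. They define the closure of a rank three bundle over $C\setminus\{0\}$, because the subspace $x=0$ is too small to be a component. This is an irreducible, generically reduced complete intersection. So the graded ring associated with the filtration of $\C[\E]$ by total degree is a domain, and degrees add under multiplication.

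The field $X_\epsilon$ raises the total degree by at most two. Thus $\theta$ is represented by a polynomial of degree at most two. But a monomial which transforms by the character $\det\sigma$ has degree at least four. Averaging over $G$ with this character gives $\theta=0$.

By (i), applied to the real and imaginary parts, $P$ is a polynomial in $H$ and $K$. So $(H,K)$ maps $\Delta$ into a curve. As this holds for all level hypersurfaces, $d\Psi\wedge dH\wedge dK=0$. \hfill$\Box$

\medskip

Together with the integrals listed in Section 2, this gives the classification.

\begin{thm}\label{class}
The Chaplygin ball on a sphere (\ref{ball}) has an additional real-analytic integral on $S^2\times\R^3$ if and only if
$$
(\epsilon-1)(\epsilon+1)(I_1-I_2)(I_2-I_3)(I_3-I_1)=0 .
$$
\end{thm}

\paragraph{Potential and gyroscopic forces.}
Add to the equation for $\dot M$ arbitrary terms of degree at most one in $M$, with smooth coefficients. This includes any potential $U(\gamma)$ and a gyrostat.

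\begin{prop}\label{forces}
Under the assumptions of Theorem \ref{main}, the perturbed system does not have three independent polynomial integrals.
\end{prop}

\noindent{\it Proof.} The leading part of a polynomial integral is an integral of (\ref{ball}), and so is a form in $H$ and $K$. Hence the space of integrals of degree at most $n$ has dimension $O(n^2)$. The monomials in three independent integrals would make this dimension grow at least cubically. \hfill$\Box$

\section{Spherical Ball Bearings}

In a spherical ball bearing, several homogeneous balls of radius $r$ roll between a fixed sphere of radius $R$ and a concentric moving shell with inertia operator $I$. Their spins about the radial directions are conserved. For zero spins, the reduced equations of \cite{DGJ} are (\ref{LR}) with
\begin{equation}\label{bear}
\Pi=\sum_iD_i(\Id-\Gamma_i\otimes\Gamma_i),\qquad \epsilon=\frac{R}{2R+2r}.
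\end{equation}
Here $D_i>0$, and the $g^{-1}\Gamma_i$ are the directions of the balls in the frame of the shell. Nonzero spins add a term linear in $\omega$.

For a general $\Pi$ we do not use Proposition \ref{alg}. Instead, we apply the degree count to multivalued functions by means of their Wronskian.

\begin{thm}\label{LRthm}
Suppose that $I$ has distinct eigenvalues, $\Pi$ is not scalar and $0<\epsilon<1$. Then every polynomial integral of (\ref{LR}) is a polynomial in $H$ and $K$. In particular, there is no additional real-analytic integral on $SO(3)\times\R^3$.
\end{thm}

\noindent{\it Proof.} Let $U=\{g\in SO(3,\C)\ \vert\ \det\B\ne0\}$. By Section 2, the integrals of degree $n$ form a finite-dimensional space $\mathcal V$ of functions holomorphic over the universal covering of $U$. Let $\mathcal Z\subset U\times\C^3$ be the invariant manifold on which $H=K=0$ and $dH\wedge dK\ne0$.

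\smallskip
{\it Step 1. Coordinates.} In the principal axes of $I$ put
$$
e(z)=\big(\tfrac12(1-z^2),\ \tfrac i2(1+z^2),\ z\big).
$$
The only nonzero products of $e,e',e''$ are $(e',e')=1$ and $(e,e'')=-1$. We describe a pair $(g,M)$ with isotropic $M$ by
$$
M=Ne(z),\qquad ge(z)=\lambda e(\zeta),\qquad ge'(z)=e'(\zeta)+\beta e(\zeta),\qquad N\lambda\ne0 .
$$
Then $ge''(z)=\lambda^{-1}(e''+\beta e'+\frac12\beta^2e)(\zeta)$. Near $z=\infty$ the same formulas are used in the variable $-1/z$, since $e(z)=z^2\diag(-1,1,-1)\,e(-1/z)$.

Let $a,b,c$ be the values of $(Ie,e)$, $(Ie,e')$, $(Ie',e')$ at $z$. Let $\tilde a,\tilde b,\tilde c$ be the same quantities for $\Pi$ at $\zeta$. Fix $\zeta$ with $\tilde a\ne0$, and put
$$
\kappa=\tilde c-\tilde b^2/\tilde a,\qquad \nu=\beta+\tilde b/\tilde a .
$$
In the base $e,e',e''$ at $z$, the Gram matrix of $\B$ has the entries
\begin{gather*}
G_{11}=a+\tilde a\lambda^2,\qquad G_{12}=b+\tilde a\lambda\nu,\qquad G_{22}=c+\kappa+\tilde a\nu^2,\\
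G_{13}=\tfrac12(G_{22}-\tr\B),\qquad
G_{23}=\tfrac12c'+\lambda^{-1}\big(\tfrac12\tilde c'+\tilde b'\beta+\tfrac32\tilde b\beta^2+\tfrac12\tilde a\beta^3\big).
\end{gather*}
The last bracket equals $\frac12\kappa'(\zeta)$ plus an odd polynomial in $\nu$. The equation $H=0$ means $G_{11}G_{22}=G_{12}^2$, that is,
\begin{equation}\label{conic2}
\tilde a\big(a\nu^2-2b\lambda\nu+(c+\kappa)\lambda^2\big)+\delta(z)=0,
\end{equation}
where
$$
\delta=a(c+\kappa)-b^2=-\big(\adj(I+\kappa\,\Id)\,e,e\big).
$$

If $\Pi$ has distinct eigenvalues, then $\kappa=-(\adj\Pi\,e,e)/(\Pi e,e)$ is a nonconstant function of $\zeta$. In this case we take $\zeta$ with $\kappa'\ne0$ and $\det(I+\kappa\,\Id)\ne0$. Otherwise $\Pi=\kappa\,\Id+\eta\,\Gamma\otimes\Gamma$, with constant $\kappa$, $\eta\ne0$ and $|\Gamma|=1$. Then $I+\kappa\,\Id$ and $I+(\kappa+\eta)\Id$ are positive definite. In both cases only finitely many $\zeta$ are excluded, and $\delta$ has four simple finite roots.

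\smallskip
{\it Step 2. The fibres over $z$.} If $\delta(z)\ne0$, then (\ref{conic2}) is a smooth conic. At a root $z_0$ of $\delta$ we have $a\ne0$, because $b=a'/2$ and $a$ has simple roots. Near $z_0$ the equation reads
$$
\tilde a(a\nu-b\lambda)^2+\delta\,(a+\tilde a\lambda^2)=0 .
$$
So the fibre is a double line. At its generic points the surface is smooth and contains a curve with the local parameter $\sqrt{z-z_0}$. On every fibre $\lambda$ is nonconstant.

No fibre lies in $\{\det\B=0\}$. First let $\Pi$ have distinct eigenvalues. At a point of (\ref{conic2}) with $\det\B=0$, the symmetric matrix $\adj G$ has rank at most one and zero $(3,3)$ entry. Hence $G_{11}G_{23}-G_{12}G_{13}=0$. Every fibre is invariant under $(\lambda,\nu)\mapsto(-\lambda,-\nu)$. The odd part of this minor is $G_{11}\kappa'/(2\lambda)$, which does not vanish identically on a fibre.

Now let $\Pi$ have a double eigenvalue. The condition $\det\B=0$ says that $\gamma=g^{-1}\Gamma$ lies on the curve
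$$
(\gamma,\gamma)=1,\qquad 1+\eta\big((I+\kappa\,\Id)^{-1}\gamma,\gamma\big)=0 .
$$
Its closure is a smooth elliptic curve, since the numbers $1$ and $-\eta/(I_j+\kappa)$ are distinct. A fibre is rational, and $(\gamma,e(z))=\lambda(\Gamma,e(\zeta))$ is nonconstant on it. So the fibre cannot be mapped into this curve.

Thus the smooth points of (\ref{conic2}) with $\lambda\det\B\ne0$ form a connected surface $\mathcal Z_\zeta$, which is mapped onto $\PP^1(z)$ with connected fibres.

These surfaces are dense in the projectivization of $\mathcal Z$. Otherwise $G_{11}G_{22}-G_{12}^2$, as a polynomial in $z,\lambda,\beta$, would vanish identically for some $\zeta$. But at $\lambda=\beta=0$ it equals $-(\adj(I+\tilde c\,\Id)e,e)\not\equiv0$.

\smallskip
{\it Step 3. The degree count.} Let $\mathcal W$ be a finite-dimensional, monodromy invariant space of multivalued holomorphic integrals on $\mathcal Z$, homogeneous of degree $l>0$ in $M$. We claim that $\mathcal W=0$.

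On $\mathcal Z$ we have $\dot M=\chi M$ for some function $\chi$, and $\frac d{dt}(gM)=(1-\epsilon)\chi\,gM$. Hence $z$ and $\zeta$ are constant, $\dot N=\chi N$ and $\dot\lambda=-\epsilon\chi\lambda$. Since $\dot g\ne0$, the trajectories run along the fibres of Step 2. So over $\mathcal Z_\zeta$ every $f\in\mathcal W$ has locally the form
$$
f=N^l\lambda^{l/\epsilon}\psi(z).
$$

Suppose that, for some $\zeta$, the functions $\psi$ span a space of dimension $q\ge1$. Let $w(z)$ be the Wronskian of a base. Continuation multiplies $w$ by a constant, and the fibres are connected. So $w'/w$ is a single-valued function of $z$. Step 2 gives its local behavior:
\begin{itemize}
\item Where $\delta\ne0$, the functions $\psi$ are holomorphic, and $w$ has nonnegative order.
\item At each of the four roots $z_0$ of $\delta$, they are holomorphic in $\sqrt{z-z_0}$. So $w$ has order at least $-q(q-1)/4$.
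\item At infinity, $\psi=z^\alpha\hat\psi(-1/z)$ with holomorphic $\hat\psi$ and $\alpha=2l(1-1/\epsilon)$. So $w$ is $z^{q\alpha-q(q-1)}$ times a function holomorphic at infinity.
\end{itemize}
Therefore $w'/w$ is rational, and the residue theorem gives
$$
-q(q-1)\le q\alpha-q(q-1).
$$
This says $\alpha\ge0$, which contradicts $0<\epsilon<1$. The claim is proved.

\smallskip
{\it Step 4. Conclusion.} Suppose that all $F\in\mathcal V$ vanish to order at least $p$ along $\mathcal Z$; this is true for $p=0$. Their terms of order $p$ are $\sum_jf_jH^jK^{p-j}$, where the $f_j$ are integrals on $\mathcal Z$ of degree $n-2p$. If $n>2p$, Step 3 shows that all $f_j$ vanish. So $F$ vanishes along $\mathcal Z$ to order at least $n/2$.

For generic $g$, the operator $\B$ has distinct eigenvalues, and the conics $H=0$, $K=0$ meet transversally at four points. Apply B\'ezout's theorem to the smooth conics of their pencil. For odd $n$ it gives $F=0$. For $n=2p$ it shows that $F/K^p$ is constant on each of them. Interpolating as in Theorem \ref{main} (i), we get $F=\sum_jc_j(g)H^jK^{p-j}$.

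The $c_j$ are integrals on $\mathcal Z$. Hence each $\dot c_j$, which is a linear form in $M$, vanishes at four non-collinear points, and $c_j$ is constant. The statement on analytic integrals follows as in Theorem \ref{main} (ii). \hfill$\Box$

\medskip

The proof of Proposition \ref{forces} applies here without change. Therefore {\it a spherical ball bearing with a triaxial shell and a non-scalar operator (\ref{bear}) has at most two independent polynomial integrals on $SO(3)\times\R^3$, for all radii and all spins of the balls}. The Euler--Jacobi theorem would require four.

\begin{remark}{\rm
For $\epsilon\ne1$, the substitution $(g,M)\mapsto(g^{-1},gM)$, with a constant change of time, exchanges $I$ and $\Pi$ in (\ref{LR}) and replaces $\epsilon$ by $\epsilon/(\epsilon-1)$. So Theorem \ref{LRthm} also holds for $\epsilon<0$ when $\Pi$ has distinct eigenvalues and $I$ is not scalar. In particular, the Borisov--Fedorov integral has no analogue when both operators are triaxial.
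}\end{remark}

\begin{remark}{\rm
Our theorems concern the stated classes of integrals. They do not exclude integrals which are only smooth, or transcendental integrals which are analytic only for $M\ne0$, and they do not assert positive entropy. Rolling with the additional no-twist constraint leads to different equations and is not treated here.
}\end{remark}

\end{document}
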